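# Infinite-time memory of the Néel state in a tilted chain with harmonic curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the XXZ chain, or equivalently interacting spinless fermions, in the disorder-free potential $Fl+\alpha l^2$. Its persistent imbalance has been inferred from simulations limited in size or in time. We prove it for all sizes and all times, provided that the tilt $F$, the curvature $\alpha$ and the interaction $V>8\alpha$ are commensurate and that $F$ exceeds a size-independent threshold. The Néel state $|0101\dots01\rangle$ then has weight at least $1-J^2/(8\alpha F)-O(F^{-3/2})$ on a single exact eigenstate in the middle of the spectrum. The curvature turns the energy, taken modulo a fixed quantum, into a bounded quasilocal conserved charge, and the dressed Néel state maximizes this charge. The same charge bounds the entanglement and protects the order at the low-tilt end against an arbitrarily long bath. We also derive, with error bounds, the dependence of the imbalance on the local tilt and the period of its revivals.

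## I. Introduction

It is hard to establish that an isolated interacting system never forgets its initial state, because simulations reach long times only for short chains. Even for strongly disordered spin chains, the proofs of many-body localization (MBL) in Refs. [1,2] rest on an assumption about level statistics.

A strong tilt was proposed as a substitute for disorder in Refs. [3,4], and slow relaxation in tilted chains has been observed with atoms and ions [5,6]. An additional weak harmonic potential makes the phenomenology close to that of MBL [3,7]. Yao, Chanda and Zakrzewski [8] simulated the Néel state in this setting. They found that the imbalance saturates at a value fixed by the local tilt, a notion introduced in Ref. [9]. They also found an entanglement time scale quadratic in the local tilt, and revivals whose period is set by the curvature.

Such simulations cannot decide whether the memory survives when both the size and the time are large. For a pure tilt there is numerical and analytical evidence against localization [10,11], although the symmetry used in Ref. [11] is broken by curvature. Emergent conservation of dipole and quadrupole moments [12,13] explains slow dynamics, but, like the general prethermal bounds [14,15], only up to a finite time. The all-time theorems known to us concern a fixed number of particles: spectral localization [16] and confinement on a half-line [17].

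Here we prove an all-time result at half filling, uniformly in the length of the chain and with no randomness or spectral assumption. We show that one Schrieffer–Wolff rotation reduces the hopping, whose norm is extensive, to a perturbation of small total norm. For commensurate parameters a Magnus expansion then converges in the thermodynamic limit and gives an exact conserved charge. The Néel pattern is extremal for this charge, so a ground-state argument applies to a highly excited state.

Several ingredients have precedents. The use of growing gaps to weaken a perturbation appears in Howland's work on driven systems [18]. The second-order Hamiltonian of the purely tilted chain is known [7,13]. Commensurability was used to set up a truncated Floquet expansion for a Stark chain in Ref. [19], and the unusual robustness of Floquet ground states was observed in Ref. [20].

## II. The model

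We take an open chain of even length $L\ge4$ with $H=H_0+H_1$,

$$
H_0=\sum_{l=1}^L\mu_lS^z_l+V\sum_{l=1}^{L-1}S^z_lS^z_{l+1},\qquad
H_1=\frac J2\sum_{l=1}^{L-1}(h_l+h_l^\dagger). \tag{1}
$$

Here $h_l=S^+_{l+1}S^-_l$, $\mu_l=Fl+\alpha l^2$, and the occupations are $n_l=S^z_l+\frac12$. This is the model of Ref. [8] with $\alpha=A/L^2$. We keep $\alpha$ fixed as $L$ grows. The local tilt is

$$F_l=\mu_{l+1}-\mu_l=F+\alpha(2l+1).$$

We assume that, for some energy quantum $\omega>0$,

$$
0<8\alpha<V,\qquad F,\ \alpha,\ V/2\in\omega\mathbb Z . \tag{2}
$$

For example, the Heisenberg chain $V=J=1$ with the curvature $\alpha=120/40^2$ of Ref. [8] satisfies (2) with $\omega=1/40$ and any integer $F$.

Energies are measured in units of $J$, which we display only in leading terms. **All results below assume (2) and $F\ge F_*$.** The threshold $F_*$ and the positive constants $c,C$, including those in $O(\cdot)$, depend only on $V,\alpha,\omega$. They never depend on $L$, $F$, position or time. We will repeatedly use

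$$
\sum_{l\ge1}F_l^{-2}\le\frac1{2\alpha F},\qquad \sum_{l\ge x}F_l^{-p}\le CF_x^{1-p}\quad(p=2,4). \tag{3}
$$

The initial state is $|N\rangle=|0101\dots01\rangle$. After a reflection this is the density wave of Ref. [3]. Reference [8] starts from the opposite pattern, which differs only in where the chain is cut. Appendix D covers that pattern at the price of a field of order $J^2/F$ on each end site.

Let $Q_l$ project on the occupation of site $l$ that disagrees with $|N\rangle$. We call such a site a *defect*. Let $b_l$ project on $n_l=n_{l+1}$. We call such a bond a *wall*. The global and local imbalances are

$$
I(t)=1-\frac2L\sum_l\langle Q_l(t)\rangle,\qquad I_l(t)=1-\langle Q_l(t)\rangle-\langle Q_{l+1}(t)\rangle .
$$

Since $H_0=E_0+\sum_l\mu_ln_l+\frac V2\sum_lb_l$ for a constant $E_0$, its spectrum lies in $E_0+\omega\mathbb Z$. The $2^L$ configurations thus share only $O(L^3)$ energies, and nondegenerate perturbation theory does not apply. Moreover, $|N\rangle$ lies in the middle of the spectrum: its energy is $O(L^2)$, while the root-mean-square width of the spectrum is of order $L^{5/2}$.

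## III. A conserved charge created by the curvature

### A. Removing the hopping

Put $s_l=n_l-n_{l+1}$ and $m_l=S^z_{l+2}-S^z_{l-1}$, with $S^z_0=S^z_{L+1}=0$. Then $[H_0,h_l]=\Delta_lh_l$, where $\Delta_l=F_l+Vm_l$ commutes with $h_l$. The anti-Hermitian operator

$$G=\frac J2\sum_l\Delta_l^{-1}(h_l-h_l^\dagger)$$

satisfies $[G,H_0]=-H_1$. Therefore

$$
\tilde H:=e^GHe^{-G}=H_0+W,\qquad W=\sum_{j\ge0}\frac{2(j+1)}{(j+2)!}\,\mathrm{ad}_G^{\,j}\,Y,\qquad Y=\tfrac12[G,H_1]. \tag{4}
$$

Individual terms of $Y$ are of order $1/F_l$, which is not summable. These leading parts cancel in the bulk.

Two hops on the same bond give, by $[h_l,h_l^\dagger]=-s_l$, the diagonal operator

$$
D=-\frac{J^2}4\sum_{l=1}^{L-1}\frac{s_l}{\Delta_l}
=B+\frac{J^2}4\left[\sum_{l=2}^{L-1}u_ln_l+V\sum_{l=1}^{L-1}\frac{s_lm_l}{F_l^2}-\sum_{l=1}^{L-1}r_l\right]. \tag{5}
$$

The second form is exact. It follows by expanding $1/\Delta_l$ and summing by parts, with

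$$
B=\frac{J^2}4\left(\frac{n_L}{F_{L-1}}-\frac{n_1}{F_1}\right),\qquad
u_l=\frac{2\alpha}{F_{l-1}F_l},\qquad r_l=\frac{V^2s_lm_l^2}{F_l^2\Delta_l}.
$$

The remainder $Y-D$ comes from pairs of bonds $l<k\le l+2$. Replacing both $\Delta_l^{-1}$ and $\Delta_k^{-1}$ by $F_l^{-1}$ costs $O(F_l^{-2})$ and leaves a multiple of

$$
[h_l-h_l^\dagger,h_k+h_k^\dagger]+[h_k-h_k^\dagger,h_l+h_l^\dagger]=2[h_l,h_k^\dagger]-2[h_l^\dagger,h_k]=0 .
$$

The last equality holds for $k=l+2$ because the supports are disjoint, and for $k=l+1$ because $(S^\pm_{l+1})^2=0$.

Thus $Y-B$ is a sum of finite-range terms of size $O(F_l^{-2})$. By (3), $\|Y\|\le C/F$ for every $L$. This step requires $\alpha>0$.

### B. The energy modulo $\omega$

Let $T=2\pi/\omega$. For an interval $X$ of $|X|$ sites, write $F_X=F_{\min X}$. Set $\chi_X=1$ if $X$ contains an end of the chain and $\chi_X=0$ otherwise.

**Theorem 1.** *There is a Hermitian operator $K$, which is a function of $\tilde H$, such that*

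$$e^{-iT(\tilde H-E_0)}=e^{-iTK},\qquad \|K\|\le C/F .$$

*It has the form $K=D+\sum_XR_X$, where $R_X$ acts on the interval $X$ and*

$$
\|R_X\|\le Ce^{-|X|}\left(F_X^{-4}+\chi_XF_X^{-3}\right),\qquad
\sum_{X:\,\max X\ge x}\|R_X\|\le CF_x^{-3}. \tag{6}
$$

The proof is in Appendix A. In particular, the entire many-body spectrum lies in equally spaced bands of width $O(1/F)$, however long the chain. The charge $K$ measures the position of a level within its band. Pair tunneling $0110\leftrightarrow1001$ is absent from $K$ at order $F_l^{-2}$, because the curvature detunes it.

### C. The Néel pattern is extremal

Let $D_N=\langle N|D|N\rangle$, and define the weighted count of walls and end defects

$$
M=\frac{Q_1}{F_1}+\frac{Q_L}{F_{L-1}}+\sum_{l=1}^{L-1}\frac{b_l}{F_l^2}.
$$

**Lemma.** *As diagonal operators,*

$$cM\le D_N-D\le CM. \tag{7}$$

The reason is that the Néel pattern maximizes every product $s_lm_l$ in (5), while the other bulk terms alternate in sign inside a reversed domain. The proof is in Appendix B.

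By (7), one wall at position $x$ lowers $D$ by an amount of order $F_x^{-2}$. By (6), all remaining terms of $K$ that reach $x$ or beyond add up to only $O(F_x^{-3})$. We now exploit this separation.

## IV. Dynamics at arbitrarily long times

### A. Starting from the Néel state

**Theorem 2.** *For every even $L\ge4$, $H$ has a normalized eigenstate $\Psi$ with*

$$
\delta:=1-|\langle N|\Psi\rangle|^2=\frac{J^2}4\sum_{l=1}^{L-1}\frac1{F_l^2}+O(F^{-3/2})\le\frac{J^2}{8\alpha F}+CF^{-3/2}. \tag{8}
$$

*Consequently, for all real $t$ and all bonds $l$,*

$$
|\langle N|e^{-iHt}|N\rangle|^2\ge1-4\delta,\qquad
I(t),\ I_l(t)\ge1-\frac{J^2}{\alpha F}-CF^{-3/2}. \tag{9}
$$

*Proof.* Let $\Phi$ be any normalized eigenvector of $K$ for its largest eigenvalue. Put $\rho=|\Phi\rangle\langle\Phi|$ and $\epsilon^2=1-|\langle N|\Phi\rangle|^2$. Let $p_y$ be the probability in $\Phi$ that the leftmost defect is at site $y$. Then $\sum_yp_y=\epsilon^2$.

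We test $\rho$ against operations that repair the right part of the chain. For $3\le x<L$, the quantum channel $\mathcal E_x$ measures all $n_l$ with $l\ge x-2$. If sites $x-2,x-1,x$ carry no defect, it then overwrites the sites $l>x$ with the Néel pattern. The channel $\mathcal E_0$ overwrites the whole chain. Since $\rho$ maximizes $K$,

$$\operatorname{Tr}K(\mathcal E_x\rho-\rho)\le0. \tag{10}$$

Each channel fixes $|N\rangle\langle N|$ and contracts the trace norm, so $\|\mathcal E_x\rho-\rho\|_1\le4\epsilon$. It also leaves the reduced state of the sites $l<x-2$ unchanged. By (6), the terms $R_X$ therefore contribute at most $C\epsilon F_x^{-3}$ in modulus to (10).

The contribution of $D$ is an average over configurations $\sigma$ with weights $|\langle\sigma|\Phi\rangle|^2$. Configurations that are not overwritten contribute zero. Suppose $\sigma$ is overwritten to $\sigma'$, and let $\sigma''$ be Néel on $l\le x$ and equal to $\sigma$ on $l>x$. Each term of $D$ involves at most four consecutive sites, so no term sees both sides of three defect-free sites. Hence, by (7),

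$$D(\sigma')-D(\sigma)=D_N-D(\sigma'')\ge cM(\sigma'')\ge0 .$$

If the leftmost defect of $\sigma$ is at $y>x$, then $\sigma$ is overwritten and $\sigma''=\sigma$. In that case either bond $y-1$ is a wall or $y=1$, so $M(\sigma)\ge F_y^{-2}$. Thus (10) gives

$$
\sum_{y>x}\frac{p_y}{F_y^2}\le\frac{C\epsilon}{F_x^3},\qquad 0\le x<L. \tag{11}
$$

The cases $x=1,2$ follow from $x=0$.

Now write $F_y^2=F_1^2+\sum_{x=1}^{y-1}(F_{x+1}^2-F_x^2)$ and note that $F_{x+1}^2-F_x^2\le CF_x$. Equations (11) and (3) yield

$$
\epsilon^2=\sum_yF_y^2\,\frac{p_y}{F_y^2}\le C\epsilon\Big(\frac1F+\sum_{x\ge1}F_x^{-2}\Big)\le\frac{C\epsilon}F .
$$

So $\epsilon\le C/F$. No top eigenvector can then be orthogonal to $|N\rangle$, and the top eigenvalue is simple. Since $K$ commutes with $\tilde H$, the vector $\Psi=e^{-G}\Phi$ is an eigenstate of $H$. With a suitable phase, $\|\Psi-e^{-G}N\|\le C/F$.

It remains to undo the rotation. Let $|j\rangle$ be $|N\rangle$ with sites $j,j+1$ exchanged, and put $\eta=\frac{J^2}4\sum_lF_l^{-2}$. With $\Delta_j$ evaluated in $|N\rangle$,

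$$
G|N\rangle=\frac J2\sum_j\frac{(-1)^j}{\Delta_j}|j\rangle,\qquad \|GN\|^2=\eta\,[1+O(1/F)]. \tag{12}
$$

The vector $G^2|N\rangle$ has the component $-\|GN\|^2$ along $|N\rangle$. Its other components are labeled by distinct pairs of bonds $\{j,k\}$ and are $O(F_j^{-1}F_k^{-1})$. Hence $\|G^2N\|\le C\eta\le C/F$. Because $e^{-uG}$ is unitary for real $u$, Taylor's formula gives $\Psi=N-GN+O(1/F)$ in norm. Thus $\sqrt\delta=\sqrt\eta+O(1/F)$, which implies (8).

Finally, splitting $|N\rangle$ into its component along $\Psi$ and the rest gives $|\langle N|e^{-iHt}|N\rangle|\ge1-2\delta$. Since $Q_l\le1-|N\rangle\langle N|$, we have $\langle Q_l(t)\rangle\le4\delta$, and (9) follows. ∎

The bounds are uniform, so the limits $L\to\infty$ and $t\to\infty$ may be taken in either order. The order $1/F$ in the return probability is optimal for $L\ge F/\alpha$. Indeed, the level of $\Psi$ is simple, so the long-time average of the return probability is at most $(1-\delta)^2+\delta^2$.

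### B. Entanglement and partially ordered initial states

By (9), the largest Schmidt weight of $e^{-iHt}|N\rangle$ across any bipartition is at least $1-4\delta$. Every Rényi entropy of index $q>1$ is therefore at most $\frac q{q-1}|\ln(1-4\delta)|$ at all times. The conserved charge also controls the von Neumann entropy, and it applies to many other initial states.

**Theorem 3.** *For all real $t$,*

$$e^{iHt}Me^{-iHt}\le CM+CF^{-3}. \tag{13}$$

*For $1\le x\le\min(F/\alpha,L)$ and $\ell=\min(\lceil F^3\rceil,L)$, the following hold.*

*(a) Let the initial state be Néel on sites $1,\dots,\ell$ and arbitrary elsewhere. At all times, the probability of any defect on sites $1,\dots,x$ is at most $C/F$, and the von Neumann entropy of these sites is at most $C(\ln F)/F$.*

*(b) In any orthonormal eigenbasis of $H$, at least $2^{L-\ell}$ states have defect probability at most $C/F$ on these sites.*

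*Proof.* Put $\Lambda=D_N-K$, which commutes with $\tilde H$. By (6) and (7),

$$cM-CF^{-3}\le\Lambda\le CM+CF^{-3}. \tag{14}$$

A projector $P$ acting on sites $l,l+1$ satisfies $\|e^{\pm G}Pe^{\mp G}-P\|\le\|[G,P]\|\le C/F_l$. Hence $\|Pe^{\mp G}\psi\|^2\le2\|P\psi\|^2+CF_l^{-2}$ for unit vectors $\psi$. Summing over the projectors in $M$ gives

$$e^{\pm G}Me^{\mp G}\le2M+CF^{-3}.$$

Together with (14), this shows that the conserved operator $\Lambda'=e^{-G}\Lambda e^G$ obeys $M\le C\Lambda'+CF^{-3}$ and $\Lambda'\le CM+CF^{-3}$. These two inequalities imply (13).

On the subspace that is Néel on the first $\ell$ sites, (3) gives $M\le CF^{-3}$. In case (a), (13) and $F_x\le4F$ then give

$$p:=\Big\langle Q_1+\sum_{l<x}b_l\Big\rangle\le F_x^2\langle M\rangle\le C/F$$

at all times. The $x$ bits $Q_1,b_1,\dots,b_{x-1}$ determine the occupations of sites $1,\dots,x$, and they all vanish exactly when there is no defect there. So $p$ bounds the defect probability. The von Neumann entropy is at most the Shannon entropy of these bits. By subadditivity and concavity, that is at most $p\ln(ex/p)\le C(\ln F)/F$.

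For (b), the same subspace has dimension $2^{L-\ell}$. By (14) and the min-max principle, $\Lambda'$ has at least that many eigenvalues below $CF^{-3}$. Since $\Lambda'$ is a function of $H$, the corresponding members of any eigenbasis have $\langle M\rangle\le CF^{-3}$, and hence $p\le C/F$. ∎

A finite Néel buffer thus shields the low-tilt end forever from a bath of any length, even one at infinite temperature. A fraction of all eigenstates that stays positive as $L\to\infty$ carries this order. For the cuts in (a), the logarithmic growth of entanglement discussed in Refs. [3,8] must stop at a value $O(F^{-1}\ln F)$, although the subsystem may contain $F/\alpha$ sites.

## V. Local tilt and revivals

We now resolve the small deviation of the imbalance from one. Let $\Omega_j$ be the modulus of the difference between the values of $H_0+D$ in $|j\rangle$ and in $|N\rangle$. In the bulk, exchanging sites $j,j+1$ changes $H_0$ by $(-1)^jF_j+V$. It lowers $s_lm_l$ by $1,1,2,1,1$ on the bonds $j-2,\dots,j+2$, and it changes the other terms of (5) by $O(F_j^{-3})$. Hence

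$$
\Omega_j=F_j+(-1)^jV\left(1-\frac{3J^2}{2F_j^2}\right)+O(F_j^{-3}). \tag{15}
$$

**Theorem 4.** *Start from $|N\rangle$. If site $l$ is at distance at least $2\ln F_l$ from both ends and $|t|\le F_l^3$, then*

$$
\langle Q_l(t)\rangle=\sum_{j=l-1}^{l}\frac{J^2}{F_j^2}\sin^2\frac{\Omega_jt}2+O\!\left(F_l^{-3}+|t|F_l^{-5}\right). \tag{16}
$$

The proof is in Appendix C. Averaging over $0\le t\le\tau$, with $1\le\tau\le F_l^3$, gives

$$\overline{I_l}=1-\frac{2J^2}{F_l^2}+O\!\left(F_l^{-3}+\tau F_l^{-5}\right).$$

This is the strong-field form of the local-tilt law found numerically in Ref. [8]. At $F_l=10J$ the leading terms give $0.98$, the plateau reported there.

By (15), the frequencies on even bonds form a comb with spacing $4\alpha+O(F_j^{-3})$, and so do those on odd bonds. Each comb rephases at multiples of $\pi/2\alpha=\pi L^2/2A$, the revival period observed in Ref. [8]. That work attributes the revivals to the splitting of a manifold of equal dipole moment. In our regime, (16) shows that the leading signal instead comes from excitations that change the dipole moment by one unit.

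## VI. Conclusions

For commensurate parameters and a large tilt, the half-filled XXZ chain with harmonic curvature remembers the Néel state forever, uniformly in its length. The memory is enforced by an exact conservation law. The energy modulo $\omega$ is a bounded quasilocal charge, and the dressed Néel state is its extremal eigenstate.

The result has definite limits. We have not constructed a complete set of local integrals of motion, so we do not claim that all eigenstates are localized. We have not evaluated $F_*$, and we do not claim that it lies below the tilts simulated in Ref. [8]. Our estimates are not uniform as $\alpha\to0$ and say nothing about a pure tilt. The bounds (9) hold at all times, whereas the sharper law (16) is informative for $|t|\ll F_l^3$. Our argument leaves open whether the memory is permanent for incommensurate parameters.

## Appendix A: Construction of the charge

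We treat operators as sums $A=\sum_XA_X$ over intervals, with $A_X$ acting on $X$. In a commutator, $[A_{X_1},A'_{X_2}]$ is assigned to $X_1\cup X_2$ when the intervals overlap, and it vanishes otherwise. Define

$$|A|_{\kappa,X}=\sum_{X'\subset X}e^{\kappa|X'|}\|A_{X'}\|.$$

Since $|X_1\cup X_2|\le|X_1|+|X_2|$,

$$
|[A,A']|_{\kappa,X}\le2|A|_{\kappa,X}|A'|_{\kappa,X},\qquad \|A_X\|\le e^{-\kappa|X|}|A|_{\kappa,X}. \tag{A1}
$$

Abbreviate $w_X=F_X^{-4}+\chi_XF_X^{-3}$.

*The rotation.* Section III A gives

$$|G|_{3,X}\le C|X|/F_X,\qquad |Y|_{3,X}\le C|X|F_X^2w_X.$$

Write $W=Y+\frac23[G,Y]+W_2$, where $W_2$ collects the terms $j\ge2$ of (4). Their coefficients are at most $1/j!$, so (A1) gives

$$|W_2|_{3,X}\le C|X|^3e^{C|X|/F}w_X .$$

The operators $Y-B$ and $[G,Y]$ have finite range and terms of size $O(F_X^{-2})$. For large $F$ it follows that

$$
\|(W_2)_X\|\le Ce^{-5|X|/2}w_X,\qquad \|(W-B)_X\|\le Ce^{-5|X|/2}F_X^{-2}. \tag{A2}
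$$

Let $W(t)=e^{itH_0}We^{-itH_0}=B+W'(t)$, where we used $[B,H_0]=0$. The terms of $H_0$ commute, so this conjugation enlarges each support by at most one site on either side. After assigning each term to the enlarged interval, (A2) holds for the conjugated operators uniformly in $t$. With (3), we obtain

$$
|W'(t)|_{2,X}\le C\min\left(|X|F_X^{-2},\,F^{-1}\right),\qquad |B|_{2,X}\le C\chi_X/F_X. \tag{A3}
$$

*The Magnus series.* By (2), $e^{iTH_0}=e^{iTE_0}$. Hence $e^{-iT(\tilde H-E_0)}$ is the time-ordered exponential of $-i\int_0^TW(t)\,dt$.

We use the following standard result [21,22]. If $\int_0^T\|W(t)\|dt<\pi$, this exponential equals $e^{-iTK}$ with a convergent series $K=\sum_{n\ge1}K_n$ of Hermitian terms. The first term $K_1$ is the time average of $W(t)$, and

$$
K_n=\frac{(-i)^{n-1}}T\sum_{\pi}c_\pi\int_{T>t_1>\dots>t_n>0}[W(t_{\pi(1)}),[\dots,[W(t_{\pi(n-1)}),W(t_{\pi(n)})]\dots]]\,d^nt .
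$$

The sum runs over the $n!$ permutations, with real coefficients $|c_\pi|\le1$. The hypothesis holds for large $F$, because (A3) gives $\|W\|\le C/F$.

Since $[B,B]=0$, (A1) and (A3) bound the innermost commutator by $C|X|^2w_X$ in the seminorm $|\cdot|_{2,X}$. Each further commutator costs a factor $C/F$. The integration domain has volume $T^n/n!$. Thus

$$|K_n|_{2,X}\le C\,(CT/F)^{n-2}\,|X|^2w_X,\qquad n\ge2 .$$

The sum converges for large $F$, uniformly in $L$. By (A1), its term on $X$ has norm at most $Ce^{-|X|}w_X$.

*The first term.* Averaging over a period keeps exactly the matrix elements between configurations of equal $H_0$. It therefore keeps $D$. The off-diagonal part $Y-D$ involves two hops on bonds $l<k\le l+2$, and there are three cases.

- Hops in the same direction change $H_0$ by at least $2F-2V>0$ in modulus.
- Opposite hops on adjacent bonds are impossible, since the shared site would gain or lose two particles.
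- Opposite hops on bonds $l$ and $l+2$ give $0110\leftrightarrow1001$. They change $H_0$ by $\pm[4\alpha+V(S^z_{l-1}+S^z_{l+4})]$. The last term lies in $\{0,\pm V/2,\pm V\}$, so the change is nonzero by (2).

Hence $Y$ averages to $D$. Next, $[G,Y]$ involves three hops on bonds within a bounded distance of some $l$. Their tilts cannot cancel, so $H_0$ changes by at least $F_l-C>0$ in modulus, and the average vanishes. The average of $W_2$ obeys (A2). This proves the first bound in (6).

If $\max X=j$, then $F_j\le(1+|X|)F_X$. Consequently,

$$\sum_{\max X=j}\|R_X\|\le CF_j^{-4}+CF_j^{-3}\left(e^{-j/2}+\delta_{j,L}\right).$$

Summing over $j\ge x$ gives the second bound in (6).

Finally, $\|K\|\le C/F<\omega/2$. Thus $-iTK$ is the principal logarithm of $e^{-iT(\tilde H-E_0)}$, and $K$ is a function of $\tilde H$. ∎

## Appendix B: Cost of a wall

Fix a configuration and group its defects into maximal blocks of consecutive sites. A block starting at $a\ge2$ has a wall on bond $a-1$, and a block starting at $a=1$ has $Q_1=1$. We estimate the contribution of each term of (5) to $4(D_N-D)/J^2$.

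(i) The term $B$ contributes exactly $Q_1/F_1+Q_L/F_{L-1}$.

(ii) In $|N\rangle$, each $s_lm_l$ takes its largest possible value, which is $1$ in the bulk and $\frac12$ on the two end bonds. It vanishes on a wall. It is invariant under reversing all spins, so it keeps its Néel value unless one of the bonds $l-1,l,l+1$ is a wall. The contribution therefore lies between $\frac V2\sum_lb_lF_l^{-2}$ and $C\sum_lb_lF_l^{-2}$.

(iii) Within a block, the change of $n_l$ alternates in sign, and $u_l$ decreases. A block starting at $a\ge2$ thus contributes at most $2\alpha F_{a-1}^{-2}$ in modulus, and one starting at $a=1$ at most $2\alpha F_1^{-2}$. The total is at most $2\alpha\left(\sum_lb_lF_l^{-2}+Q_1F_1^{-2}\right)$ in modulus.

(iv) If the four sites $l-1,\dots,l+2$ lie in one block, $r_l$ changes by $\pm2V^2/[F_l(F_l^2-V^2)]$. These changes alternate in sign and decrease in modulus, so they add up to $O(F_a^{-3})$ for a block starting at $a$. Any other bond on which $r_l$ changes is within distance one of a wall, or is an end bond whose end site is a defect. Each such bond contributes $O(F_l^{-3})$. The total is at most $CM/F$ in modulus.

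Since $V/2-2\alpha>V/4$, adding (i)–(iv) proves (7) for large $F$. ∎

## Appendix C: Local dynamics

Taylor's formula gives $e^GQ_le^{-G}=A+O(F_l^{-2})$ in operator norm, with $A=Q_l+[G,Q_l]$. Put $H_d=H_0+D$. Conjugating $A$ by any evolutions generated by $H_d$ or $D$ keeps its support within $[l-5,l+5]$, because all their terms are diagonal and involve at most four consecutive sites.

Write $t=kT+s$ with integer $k$ and $0\le s<T$. Up to phases,

$$e^{-it\tilde H}=e^{-is\tilde H}e^{-ikTK},\qquad e^{-itH_d}=e^{-isH_d}e^{-ikTD}.$$

We compare the Heisenberg evolutions factor by factor using Duhamel's formula, in which only terms meeting $[l-5,l+5]$ contribute. By (5) and (A2), these terms of $\tilde H-H_d=W-D$ have total norm $O(F_l^{-2})$. By (6), those of $K-D$ have total norm $O(F_l^{-4}+F_l^{-3}e^{-d/2})$, where $d$ is the distance from $l$ to the nearer end. The latter is $O(F_l^{-4})$ by the assumption on $d$.

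With $G(t)=e^{itH_d}Ge^{-itH_d}$, it follows that

$$
e^{it\tilde H}e^GQ_le^{-G}e^{-it\tilde H}=Q_l+[G(t),Q_l]+O\!\left(F_l^{-2}+|t|F_l^{-4}\right).
$$

Conjugating back by $e^{-G}$, and using Taylor's formula once more, gives

$$
e^{itH}Q_le^{-itH}=Q_l+[G(t)-G,Q_l]+O\!\left(F_l^{-2}+|t|F_l^{-4}\right).
$$

Apply both sides to $|N\rangle$. The left side has norm $\langle Q_l(t)\rangle^{1/2}$. Since $Q_l|N\rangle=0$, the explicit terms on the right give $-Q_l[G(t)-G]|N\rangle$. By (12), this vector has squared norm

$$\sum_{j=l-1}^l\frac{J^2}{\Delta_j^2}\sin^2\frac{\Omega_jt}2=O(F_l^{-2}).$$

Squaring the resulting relation between norms, and using $\Delta_j=F_j+O(1)$ and $|t|\le F_l^3$, proves (16). ∎

## Appendix D: Variants of the model

*The opposite pattern.* For $|1010\dots10\rangle$, replace $H$ by $H-2B$. This adds fields of modulus at most $J^2/2F$ on the two end sites, and it adds $-2e^GBe^{-G}$ to $W$. The term $[G,B]$ has finite range and size $O(F_X^{-2})$, and it averages to zero because it contains a single hop. The higher commutators obey the bound on $W_2$. Hence Theorem 1 holds with $B$ replaced by $-B$ in the second form of (5). Appendix B uses the choice of pattern only in step (i). Theorems 2–4 therefore hold, with the sublattices interchanged in (15).

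*Other signs.* Reversing all spins and rotating every second spin by $\pi$ about $z$ maps $-H$ to $H$ with $V\to-V$. For $V<-8\alpha$, the results thus hold for $|1010\dots10\rangle$ without end fields. Reflection combined with spin reversal fixes both Néel states and maps $F_l\to F_{L-l}$. This covers negative curvature, as long as the smallest local tilt is large enough.

*Perturbations.* Add to $H$ any Hermitian $P=\sum_XP_X$ of fixed finite range with $\|P_X\|\le F_X^{-4}$. By (A1), $e^GPe^{-G}$ obeys the bound on $W_2$ in (A2). All four theorems remain valid, with constants that also depend on the range. In a finite chain this allows $F$, $\alpha$ and $V$ to be detuned from (2) by amounts polynomially small in $L$.
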